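\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tG}{\widetilde{\Gamma}}

\begin{document}

\title[Space curves of maximal rank]{A short construction of space curves of maximal rank in the range A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ballico, Ellia and Fontanari on space curves of maximal rank. The proof covers a larger range:
\emph{if $d\ge 3$ and $0\le g\le \frac23 d(\sqrt d-40)$, then $\PP^3$ contains a smooth connected curve $X$ of degree $d$ and genus $g$ which has maximal rank and satisfies $h^1(N_X(-2))=0$.}
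\end{abstract}

\maketitle

\section{Introduction}

A curve $X\subset\PP^3$ has \emph{maximal rank} if $h^0(\Ii_X(t))\cdot h^1(\Ii_X(t))=0$ for all $t$. General rational curves \cite{H}, general non-special curves \cite{be2} and general curves in the Brill--Noether range \cite{la2} have this property. For much larger genera, Ballico and Ellia \cite{be3} proposed the following in 1985.

\begin{conjecture}\label{main}
There is a constant $K>0$ such that, whenever $0\le g\le Kd^{3/2}$, some irreducible component of the Hilbert scheme of $\PP^3$ has as its general element a smooth connected curve of degree $d$, genus $g$ and maximal rank.
\end{conjecture}

If $X$ has degree $d$ and genus $g:=1-\chi(\Oo_X)$, then $\chi(\Ii_X(t))$ equals
$$
\chi_t(d,g):=\binom{t+3}{3}-td-1+g=t(c_t-d)+g,\qquad\text{where } c_t:=\frac{t^2+6t+11}{6}.
$$
We look for curves with $h^0(\Ii_X(m-1))=h^1(\Ii_X(m))=h^1(\Oo_X(m-2))=0$. A necessary condition is
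\begin{equation}\label{crit}
\chi_{m-1}(d,g)\le 0\le \chi_m(d,g).
\end{equation}
In \cite{bef} this condition is written $d(m,g)_{\mathrm{min}}\le d\le d(m,g)_{\mathrm{max}}$. Set
$$
p(n):=\frac{n(n+1)(2n-5)}{6}+1,\qquad
\varphi(m):=p(\lfloor m/\sqrt{20}\rfloor-4)+p(\lfloor m/\sqrt{20}\rfloor-5),
$$
and write $N_X$ for the normal bundle of $X$. Ballico, Ellia and Fontanari settled Conjecture~\ref{main} by means of the next theorem.

\begin{theorem}[{\cite[Theorem 1]{bef}}]\label{bingo}
Let $m\ge3$ and $17052\le g\le\varphi(m)$, and let $d$ satisfy \eqref{crit}. Then the Hilbert scheme of space curves of degree $d$ and genus $g$ has a component whose general element $X$ is smooth and connected, with
$$h^0(\Ii_X(m-1))=h^1(\Ii_X(m))=h^1(\Oo_X(m-2))=h^1(N_X(-1))=0.$$
\end{theorem}

We deduce it from a stronger statement, which is better suited to induction. Set
$$
G(d):=\max\{0,\lfloor (d-9)/2\rfloor\},\qquad F(d):=\tfrac23\,d\,(\sqrt d-40),
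$$
and call a pair of integers $(d,g)$ \emph{admissible} if $d\ge3$ and $0\le g\le\max\{G(d),F(d)\}$.

\begin{theorem}\label{strong}
Let $(d,g)$ be admissible and let $m\ge3$ satisfy \eqref{crit}. Then there is a smooth connected curve $X\subset\PP^3$ of degree $d$ and genus $g$ with
$$h^0(\Ii_X(m-1))=h^1(\Ii_X(m))=h^1(\Oo_X(m-2))=h^1(N_X(-2))=0.$$
\end{theorem}

\begin{corollary}\label{cor}
For every admissible pair $(d,g)$ there is a smooth connected space curve $X$ of degree $d$, genus $g$ and maximal rank with $h^1(N_X(-2))=0$. In particular, Conjecture~\ref{main} is true.
\end{corollary}

The leading coefficient of $F$ is $\frac23$; in \cite[Corollary 1]{bef} it is $\frac23\cdot10^{-3/2}$.

Like \cite{bef} and its sequel \cite{be4}, we use Hirschowitz's Horace method \cite{H} on a smooth quadric $Q$, with embedded points. Those papers start from two determinantal curves, which carry most of the genus, and add grids of lines. Auxiliary points in special position have to be carried through every step and every smoothing. Moreover, in \cite{bef} the vanishings in degrees $m-1$ and $m$ come from different curves, which then have to be placed in the same component of the Hilbert scheme.

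Here we add instead one integral nodal curve $\Gamma\subset Q$, attached at exactly as many points as its geometric genus. This preserves the condition $h^1(N(-2))=0$ (Lemma~\ref{smooth}), and it can raise the genus by almost $4d$ in one step, so no determinantal curves are needed. The nodes of $\Gamma$ are general points of $Q$, so no auxiliary points appear in the inductive statement. The same curve serves for $m-1$ and for $m$, so there are no components to compare.

The induction, given in Section~\ref{last}, stops at non-special curves with $g\le G(d)$. Their maximal rank is known by \cite{H,be2}, but we prove it again in Sections~\ref{spine} and~\ref{small}. Thus no earlier theorem on the postulation of curves is used.

The base field $\KK$ is algebraically closed of characteristic zero.

\section{Preliminaries}

Fix a smooth quadric $Q\subset\PP^3$. A curve \emph{of type $(a,b)$} is an element of $|\Oo_Q(a,b)|$. A curve $X$ is \emph{non-special} if $h^1(\Oo_X(1))=0$. We will use the identities
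\begin{align}
\chi_t(d,g)-\chi_{t-1}(d,g)&=\tbinom{t+2}{2}-d,\label{one}\\
\chi_t(d,g)-\chi_{t-2}(d',g')&=(t+1)^2-t(d-d')-2d'+g-g'.\label{two}
\end{align}

\subsection{General points of $Q$}

Call a coherent sheaf \emph{natural} if $h^0\cdot h^1=0$ and $h^i=0$ for $i\ge2$. This is an open condition in flat families. An extension of two natural sheaves is natural if their Euler characteristics are both $\ge0$ or both $\le0$.

\begin{remark}\label{cm}
Let $X$ be a curve with $h^0(\Ii_X(m-1))=h^1(\Ii_X(m))=h^1(\Oo_X(m-1))=0$ for some $m\ge2$. Then $\Ii_X$ is $(m+1)$-regular, so $X$ has maximal rank. Hence $\Ii_X(t)$ is natural for every $t\ge0$ such that $h^1(\Oo_X(t))=0$.
\end{remark}

\begin{remark}[cf.\ \cite{eh,pe}]\label{perrin}
Let $X$ be a smooth curve of degree $d$, possibly disconnected. Since $\chi(N_X(-2))=0$, we have $h^0(N_X(-2))=h^1(N_X(-2))$. Assume that these numbers vanish. After a projectivity, $X$ is transversal to $Q$. We have $h^1(N_X)=0$, and $H^0(N_X)\to H^0(N_X|_{X\cap Q})=\bigoplus_{p\in X\cap Q}T_pQ$ is bijective. So the map which sends a deformation of $X$, with its points on $Q$ ordered, to these points in $Q^{2d}$ is \'etale at $X$. Consequently, \emph{we may deform $X$ so that $X\cap Q$ becomes a general point of $Q^{2d}$, while keeping any given open property of $X$ and of its ordered points on $Q$.}
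\end{remark}

\begin{remark}\label{through}
Let $\Lambda$ be a linear system on $Q$, let $\Lambda^\circ\subseteq\Lambda$ be a non-empty open set of integral curves, and let $n\le\dim\Lambda$. The tuples $(\Gamma,p_1,\dots,p_n)$, with $\Gamma\in\Lambda^\circ$ and the $p_i$ distinct smooth points of $\Gamma$, form an irreducible variety of dimension $\dim\Lambda+n$. It dominates $Q^n$. Indeed, $n$ general points of $\Gamma$ impose independent conditions on $\Lambda$, so the fiber over them has dimension $\dim\Lambda-n$. For example, $n\le2b+1$ general points of $Q$ lie on a smooth rational curve of type $(1,b)$.
\end{remark}

Let $X$ be a smooth curve transversal to $Q$. Let $\Gamma\subset Q$ be a curve of type $(a,b)$ whose singular locus $\Delta$ is a possibly empty set of nodes, disjoint from $X$. Let $2\Delta$ be the subscheme of $\PP^3$ with ideal $\Ii_\Delta^2$, and set
\begin{equation}\label{Z}
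P:=X\cap\Gamma,\qquad R:=(X\cap Q)\setminus P,\qquad Z:=X\cup\Gamma\cup2\Delta .
\end{equation}
At a point of $\Delta$ take formal coordinates with $Q=\{z=0\}$ and $\Gamma=\{z=xy=0\}$. There the ideal of $Z$ is
\begin{equation}\label{local}
(xy,xz,yz,z^2)=(y,z)(x,z).
\end{equation}
Thus $Z\cap Q=\Gamma\cup R$ and $\Ii_Z:\Ii_Q=\Ii_{X\cup\Delta}$, and we have the residual sequence
\begin{equation}\label{res}
0\to\Ii_{X\cup\Delta}(t-2)\to\Ii_Z(t)\to\Ii_{R,Q}(t-a,t-b)\to0 .
\end{equation}

\begin{lemma}\label{horace}
Assume that $R$ is general in $Q$, that $a\le t+1$, that $\Ii_{X\cup\Delta}(t-2)$ is natural, and that $\chi(\Ii_{X\cup\Delta}(t-2))$ lies between $0$ and $\chi(\Ii_Z(t))$, endpoints included. Then $\Ii_Z(t)$ is natural.
\end{lemma}

\begin{proof}
Since $t-a\ge-1$, the sheaf $\Oo_Q(t-a,t-b)$ is natural. As $R$ is general, so is $\Ii_{R,Q}(t-a,t-b)$. By assumption the two outer terms of \eqref{res} have Euler characteristics both $\ge0$ or both $\le0$.
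\end{proof}

We will always choose the data in this order: a general $\Delta$, a general $P$, the curve $\Gamma$, a general $R$ (hence disjoint from $\Gamma$), and finally, by Remark~\ref{perrin}, a curve $X$ with $X\cap Q=P\cup R$.

\subsection{The curves $\Gamma$}

We write $\tG$ for the normalization of $\Gamma$.

\begin{lemma}\label{nodal}
Let $a\ge2$, $0\le\delta\le b-2$ and $\gamma:=(a-1)(b-1)-\delta$, so that $\gamma\ge1$. Take a general set $\Delta\subset Q$ of $\delta$ points and then a general set $P\subset Q$ of $\gamma$ points. There is an integral curve $\Gamma\supset P$ of type $(a,b)$ and geometric genus $\gamma$, with nodes at $\Delta$ and smooth elsewhere, such that $h^0(\omega_{\tG}(-P))=0$.
\end{lemma}

\begin{proof}
Set $c:=\lfloor b/2\rfloor$. Since $\delta\le2c$, the set $\Delta$ lies on a smooth rational curve of type $(1,c)$. This curve gives an exact sequence
$$0\to\Oo_Q\to\Ii_{\Delta,Q}(1,c)\to\Oo_{\PP^1}(2c-\delta)\to0,$$
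so $\Ii_{\Delta,Q}(1,c)$ is globally generated. Blow up $\Delta$ and call $E$ the exceptional divisor. The line bundle $\Oo(a,b)(-2E)$ is then globally generated. It has self-intersection $2ab-4\delta>0$ and degree $2$ on each component of $E$. By Bertini's theorems its general divisor is smooth, connected and transversal to $E$. So a general element of $\Lambda:=|\Ii_{\Delta,Q}^2(a,b)|$ is integral, with nodes at $\Delta$ and smooth elsewhere, and its geometric genus is $\gamma$. Moreover
$$\dim\Lambda\ge ab+a+b-3\delta=\gamma+2(a+b-\delta)-1\ge\gamma .$$
A set $P$ of $\gamma$ general points of $\tG$ satisfies $h^0(\omega_{\tG}(-P))=0$. We conclude by Remark~\ref{through}.
\end{proof}

For an unramified map $f\colon C\to\PP^3$ from a nodal curve, let $N_f$ be its normal bundle, the dual of $\ker(f^*\Omega_{\PP^3}\to\Omega_C)$. The bundle $N_f(-2)$ has rank $2$ and determinant $\omega_C$, so $\chi(N_f(-2))=0$.

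Let $\Gamma$ be an integral curve of type $(a,b)$ with at most nodes, and let $\nu\colon\tG\to Q\subset\PP^3$ be the normalization map. Since $\omega_Q=\Oo_Q(-2)$ and $N_Q=\Oo_Q(2)$, the twisted sequence of normal bundles is
\begin{equation}\label{normal}
0\to\omega_{\tG}\to N_\nu(-2)\to\Oo_{\tG}\to0 .
\end{equation}
For smooth $\Gamma$ the next lemma is a case of a theorem of Griffiths and Harris \cite{gh}. The idea of the proof is that of \cite{egps}.

\begin{lemma}\label{split}
If $a\ne b$, then $H^0(N_\nu(-2))=H^0(\omega_{\tG})$.
\end{lemma}

\begin{proof}
We must show that the class of \eqref{normal} in $H^1(\omega_{\tG})=\KK$ is not zero. We have $T_Q(-2)=\Omega_Q$, and the map $\nu^*T_Q(-2)\to\omega_{\tG}$ is the pull-back of forms. Hence the class is $\nu^*\xi$, where $\xi\in H^1(\Omega_Q)$ is the class of
$$0\to T_Q(-2)\to T_{\PP^3}(-2)|_Q\to\Oo_Q\to0 .$$
The Chern classes of the two rulings span $H^1(\Omega_Q)$. So $\nu^*\xi=\alpha a+\beta b$, with $\alpha,\beta\in\KK$ independent of $\Gamma$. For a smooth conic, $N_\nu(-2)$ has a non-zero section and $\omega$ has none, so $\alpha+\beta=0$. For a line, $N_\nu(-2)=\Oo_{\PP^1}(-1)^{2}$ has no non-zero section, so $\alpha\ne0$. Thus $\nu^*\xi=\alpha(a-b)\ne0$.
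\end{proof}

\subsection{Smoothing}

We use two standard facts of deformation theory.

\begin{itemize}
\item[(S1)] A connected non-special nodal curve in $\PP^3$ is a flat limit of smooth connected non-special curves (\cite{hh,s}).
\item[(S2)] Let $f\colon C\to\PP^3$ be an unramified map from a connected nodal curve. The first order deformations of the pair $(C,f)$ are given by $H^0(N_f)$, and they are unobstructed if $h^1(N_f)=0$ (see \cite{ghs}).
\end{itemize}

Step (a) below is a variant for quadrics of Larson's gluing lemma for hyperplanes \cite[\S2]{la1}. The direct analogue would require $h^0(\Oo_{\tG}(P))=0$, which is impossible. Lemma~\ref{split} takes care of the constant section.

\begin{lemma}\label{smooth}
In \eqref{Z}, let $X$ be connected of degree $d'$ and genus $g'$, with $h^1(N_X(-2))=0$. Let $\Gamma,\Delta,P$ be as in Lemma~\ref{nodal}, with $a\ne b$. Then $Z$ is a flat limit of smooth connected curves $Y$ of degree $d'+a+b$ and genus $g'+2\gamma-1$ with $h^1(N_Y(-2))=0$. If $X$ is non-special and $(a,b)=(2,3)$, we may take $Y$ non-special.
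\end{lemma}

\begin{proof}
Glue $X$ and $\tG$ along $P$. We get a connected nodal curve $C$ of genus $g'+2\gamma-1$ and an unramified map $f\colon C\to\PP^3$.

\quad (a) We prove that $h^0(N_f(-2))=0$, and hence $h^1(N_f(-2))=0$. Let $\sigma$ be a section. At $p\in P$ take formal coordinates with $Q=\{z=0\}$, $\Gamma=\{y=z=0\}$ and $X=\{x=y=0\}$. The ideal of $X\cup\Gamma$ is $(y,xz)$, and $\sigma$ is given by two functions $A=\sigma(y)$ and $B=\sigma(xz)$ on $C$. Away from $p$ we have
$$\sigma=A\,\partial_y+(B/x)\,\partial_z\ \text{ on }\tG,\qquad \sigma=A\,\partial_y+(B/z)\,\partial_x\ \text{ on }X.$$
So the surjection in \eqref{normal} sends $\sigma|_{\tG}$ to a section of $\Oo_{\tG}(P)$, locally equal to $B/x$. Since $\sharp(P)=\gamma$ and $h^0(\omega_{\tG}(-P))=0$, Riemann--Roch shows that this section is a constant. Thus $B(p)=0$ for each $p\in P$, and $\sigma$ restricts to regular sections of $N_X(-2)$ and of $N_\nu(-2)$. The first one is zero, so $A(p)=0$ for each $p\in P$. By Lemma~\ref{split} the second one is a section of $\omega_{\tG}$, locally equal to $A\,\partial_y$. It vanishes on $P$, so it is zero too.

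\quad (b) By (a) we have $h^1(N_f(-1))=h^1(N_f)=0$. Restricting to a general plane through a point $o\in P\cup\Delta$, we see that $H^0(N_f)\to H^0(N_f|_{f^{-1}(o)})$ is surjective. So a general section of $N_f$ smooths each node of $C$ to first order, and its component normal to $Q$ takes different values at the two points over each $o\in\Delta$. By (S2) this section is tangent to a deformation $\Phi\colon\mathcal C\to\PP^3\times T$ of $f$, where $(T,0)$ is a smooth pointed curve with local parameter $\lambda$. The general fiber of $\mathcal C$ is smooth and connected.

At $(o,0)$, with $o\in\Delta$, the image of $\Phi$ has two smooth branches. Their ideals $(y_1,z_1)$ and $(x_2,z_2)$ reduce modulo $\lambda$, generator by generator, to the ideals $(y,z)$ and $(x,z)$ in \eqref{local}. By the choice of the section, $z_1-z_2$ is $\lambda$ times a unit. So the two branches meet transversally at one point, and the ideal of their union is the product of their ideals. Away from $\Delta$, the map $f$ is an embedding. Hence, after shrinking $T$, the map $\Phi$ embeds every fiber over $T\setminus\{0\}$, and by \eqref{local} its image is a flat family with special fiber $Z$. By semicontinuity a general fiber $Y$ has $h^1(N_Y(-2))=0$.

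\quad (c) If $(a,b)=(2,3)$, then $\gamma\le2$ and $\Oo_{\tG}(1)(-P)$ has degree $5-\gamma>2\gamma-2$. The last assertion follows from $0\to\Oo_{\tG}(1)(-P)\to f^*\Oo_{\PP^3}(1)\to\Oo_X(1)\to0$ and semicontinuity.
\end{proof}

Recall that the smooth connected non-special space curves of given degree and genus form an irreducible family, because $\mathcal M_g$ is irreducible. The next lemma is known in a much wider range (\cite{eh,pe,la1}).

\begin{lemma}\label{nonspecial}
If $d\ge3$ and $0\le g\le G(d)$, then a general non-special curve $X$ of degree $d$ and genus $g$ has $h^1(N_X(-2))=0$.
\end{lemma}

\begin{proof}
One example suffices. For $g=0$, take a smooth curve of type $(1,d-1)$ and use Lemma~\ref{split}. For $g>0$, write $g=u+3v$ with $0\le u\le2$. Since $d\ge2g+9$, we have $d-5(u+v)\ge3$. Start with a general rational curve of this degree. Apply Lemma~\ref{smooth} with $(a,b)=(2,3)$, first $u$ times with $\gamma=1$ and then $v$ times with $\gamma=2$.
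\end{proof}

\section{Assertion $E(t)$}\label{spine}

For $t\ge1$ set $d_t:=\lfloor c_t\rfloor$, $\theta_t:=c_t-d_t$, $k_t:=t\theta_t$ and $r_t:=d_t-k_t$. Then $k_t$ is an integer, and $(d_t,-k_t)$ is the only integer solution of $\chi_t(d,g)=0$ with $-t<g\le0$. For $t\equiv0,1,\dots,5\pmod 6$ we have $\theta_t=\frac56,0,\frac12,\frac13,\frac12,0$ respectively. Hence $r_1=r_2=3$ and
$$r_t=c_t-(t+1)\theta_t\ge(t^2+t+6)/6 .$$
In particular $r_t\ge3$ for all $t$.

Let $X_t$ be a general disjoint union of a smooth rational curve of degree $r_t$ and $k_t$ lines. It has degree $d_t$ and genus $-k_t$, and $h^1(N_{X_t}(-2))=0$ by Lemma~\ref{nonspecial}. Unions of a rational curve and lines were studied in \cite{hh2}. We only need the following case.

\medskip
\quad {\bf Assertion} $E(t)$: We have $h^i(\Ii_{X_t}(t))=0$ for all $i$.

\begin{lemma}\label{E}
Assertion $E(t)$ is true for all $t\ge1$.
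\end{lemma}

\begin{proof}
The curve $X_1$ is a twisted cubic, which lies on no plane. The curve $X_2$ is the union of a twisted cubic and a general line. It lies on no quadric, because the quadrics through a twisted cubic form a net of irreducible surfaces, whose lines depend on at most $3$ parameters.

Let $t\ge3$ and assume $E(t-2)$. Set $e:=d_t-d_{t-2}$ and
$$j:=k_{t-2}-k_t=(t-2)(\theta_{t-2}-\theta_t)-2\theta_t .$$
Since $c_t-c_{t-2}=(2t+4)/3$ and $|\theta_t-\theta_{t-2}|\le1/3$, we have
$$|j|\le(t+3)/3<e\le(2t+5)/3 .$$
We use \eqref{Z} with $X=X_{t-2}$ and $\Delta=\emptyset$. Call $D$ the component of $X$ of degree $r_{t-2}$.

\quad (a) Assume $j\ge0$. Let $P$ consist of one point of $D$ and one point on each of $j$ of the lines. Since $j+1\le2e-1$, we may take as $\Gamma$ a smooth curve of type $(1,e-1)$ through $P$.

\quad (b) Assume $j<0$. Then $0<e+j\le(2t+2)/3\le(t^2-3t+8)/3\le2r_{t-2}$. Let $P$ consist of $e+j$ points of $D\cap Q$. Let $\Gamma$ be the union of the lines of type $(0,1)$ through these points and of $-j$ other lines of the same type.

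In both cases $Z$ is the disjoint union of $k_t$ lines and a tree of smooth rational curves of total degree $r_t$. By Lemma~\ref{horace} the sheaf $\Ii_Z(t)$ is natural, and its Euler characteristic is zero. Now $E(t)$ follows from (S1) and semicontinuity.
\end{proof}

\section{With a small genus $g$}\label{small}

\begin{lemma}\label{bound}
If $t\ge1$, $g\le G(d)$ and $\chi_t(d,g)\ge0$, then $d\le(t+2)(t+5)/6$.
\end{lemma}

\begin{proof}
The function $x\mapsto t(c_t-x)+\max\{0,(x-9)/2\}$ is strictly decreasing and is $\ge0$ at $x=d$. At $x=(t+2)(t+5)/6$ its value is the larger of $-t(t-1)/6$ and $-(t^2-9t+44)/12$, hence $\le0$.
\end{proof}

\begin{lemma}\label{low}
If $d\ge3$ and $0\le g\le G(d)$, then a general non-special curve $Y$ of degree $d$ and genus $g$ has $\Ii_Y(t)$ natural for all $t\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{nonspecial} the set $Y\cap Q$ is general. For $t\le2$, restriction to $Q$ therefore gives $h^0(\Ii_Y(t))\le\max\{0,(t+1)^2-2d\}$. This bound is $0$ unless $t=2$ and $d\le4$, in which case $g=0$ and the bound is $\chi_2(d,0)$. This settles $t\le2$.

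We now use induction on $d$. Let $m$ be the least positive integer with $\chi_m(d,g)>0$. We have $m\ge2$. By Remark~\ref{cm} it is enough to treat $t\in\{m-1,m\}$ with $t\ge3$. For such $t$ we have $\chi_{t-1}(d,g)\le0<\chi_{t+1}(d,g)$, by the choice of $m$ and \eqref{one}. Using Lemma~\ref{bound} in degree $t+1$, we get
\begin{equation}\label{est}
d\ge c_{t-1}=\frac{t^2+4t+6}{6},\qquad g\le\max\Big\{0,\frac{t^2+9t-36}{12}\Big\}\le\frac{t^2+2t+3}{6}=c_{t-2}.
\end{equation}

\quad (a) We choose the degree $d'$ and the genus $g'$ of $X$. Let $d'$ be the largest integer such that, setting $g_1:=\min\{g,G(d')\}$, we have $w:=\chi_{t-2}(d',g_1)\ge0$. By maximality $w\le t-3$ and $d'\ge d_{t-2}\ge3$. In particular $d'\ge g$, by \eqref{est}. Lemma~\ref{bound} gives $d'\le t(t+3)/6$. So $e:=d-d'\ge(t+6)/6$, and thus $e\ge2$. Note that $g-g_1\le G(d)-G(d')\le(e+1)/2$. Set
$$
g':=\begin{cases} g_1&\text{if }\chi_t(d,g)\ge w,\\ g_1-w&\text{if }\chi_t(d,g)<w,\end{cases}
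\qquad\qquad j:=g-g'\ge0 .
$$
Then $\chi_{t-2}(d',g')$ is $w$ in the first case and $0$ in the second. In both cases it lies between $0$ and $\chi_t(d,g)$.

We claim that $j\le2e-2$. In the first case $j\le(e+1)/2\le2e-2$. In the second case \eqref{two} gives
$$te=(t+1)^2-2d'+j-\chi_t(d,g)>(t+1)^2-t(t+3)/3-t>2t^2/3 .$$
So $t<3e/2$, and $j\le(e+1)/2+t-3<2e-2$.

\quad (b) If $g'\ge0$, let $X$ be a general non-special curve of degree $d'$ and genus $g'$. If $g'<0$, then $\chi_{t-2}(d',g')=0$ and $g'>-(t-2)$, so $(d',g')=(d_{t-2},-k_{t-2})$, and we let $X:=X_{t-2}$. In both cases $h^1(N_X(-2))=0$, and $\Ii_X(t-2)$ is natural by induction or by Lemma~\ref{E}.

The curve $X$ has $\max\{1,1-g'\}\le j+1$ components. The space $H^0(\Oo_X(1))$ has dimension $d'+1-g'\ge j+1$, and none of its non-zero elements vanishes on $X\cap Q$. So we can take one point of $X\cap Q$ on each component, and extend this choice to a set $P\subseteq X\cap Q$ of $j+1$ points imposing independent conditions on $H^0(\Oo_X(1))$. Then $h^1(\Oo_X(1)(-P))=0$.

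By Remark~\ref{perrin} we may keep these properties and take $P$ and $R$ general. Since $j+1\le2e-1$, we may take as $\Gamma$ a smooth curve of type $(1,e-1)$ through $P$. Then $Z=X\cup\Gamma$ is a connected nodal curve of degree $d$ and genus $g'+j=g$. The sequence
$$0\to\Oo_X(1)(-P)\to\Oo_Z(1)\to\Oo_\Gamma(1)\to0$$
shows that $Z$ is non-special, and $\Ii_Z(t)$ is natural by Lemma~\ref{horace}. We conclude by (S1) and semicontinuity.
\end{proof}

\section{Proving Theorems \ref{bingo} and \ref{strong}}\label{last}

In the next two lemmas, $G(d)<g\le F(d)$ and $m\ge3$ satisfies \eqref{crit}. Since $F(d)>0$, we have $\sqrt d>40$. For $t_0:=\lfloor2\sqrt d\rfloor$ we get
\begin{equation}\label{t0}
\chi_{t_0}(d,g)<\frac{(2\sqrt d+2)^3}{6}-(2\sqrt d-1)d+F(d)=-\frac{65}{3}d+4\sqrt d+\frac43<0 .
\end{equation}

\begin{lemma}\label{size}
We have $(m+2)^2/6<d<m^2/4$, $m>80$, $d>16(m+2)$ and $g>8m$.
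\end{lemma}

\begin{proof}
By \eqref{crit} we have $d\ge c_{m-1}>(m+2)^2/6$. By \eqref{crit} and \eqref{one} we have $\chi_t(d,g)\ge0$ for all $t\ge m$. So $m>t_0$, which gives $m>2\sqrt d>80$. Finally $16(m+2)<16\sqrt{6d}<40\sqrt d<d$, and $g\ge(d-8)/2>8m$.
\end{proof}

\begin{lemma}\label{choice}
Fix $s\in\{m-1,m\}$. There are integers $a,b,\delta$ with $2\le a<b<s$ and $0\le\delta\le b-2$ such that, setting
$$\gamma:=(a-1)(b-1)-\delta,\qquad d':=d-a-b,\qquad g':=g-2\gamma+1,$$
the pair $(d',g')$ is admissible and
\begin{equation}\label{trace}
2d'-\gamma=(s+1-a)(s+1-b).
\end{equation}
\end{lemma}

\begin{proof}
Set $M:=(s+2)^2-4d$. By Lemma~\ref{size} we have $0<M<(m+2)^2/3<(s-2)^2$. For given $a$ and $b$, equation \eqref{trace} says that $\gamma$ and $\delta$ are the integers
$$\gamma(a,b):=2d-4s-(s-1-a)(s-1-b),\qquad \delta(a,b):=\frac{M-(s-2a)(2b-s)}{2}.$$
The integers $b\le s-1$ with $\delta(1,b)<0$, that is with $2b-s>M/(s-2)$, form a non-empty interval $J=[b_0,s-1]$. For $b\in J$, raising $a$ by one raises $\delta(a,b)$ by $2b-s>0$. Let $a_b$ be the least integer $a$ with $\delta(a,b)\ge0$, and set $\gamma_b:=\gamma(a_b,b)$. Then
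$$2\le a_b\le\lceil s/2\rceil,\qquad 0\le\delta(a_b,b)\le2b-s-1\le b-2,\qquad a_b+b<3m/2 .$$
We take $a=a_b$. Then $d'>14m$ by Lemma~\ref{size}. It remains to find $b\in J$ with $a_b<b$ and $0\le g'\le\max\{G(d'),F(d')\}$. Note that $2\gamma_{s-1}-1=4d-8s-1$.

\quad (a) Assume $g\ge4d-8s-1$. Take $b=s-1$. Then $a_b<b$ and $g'\ge0$. Since $F$ is convex and $m<\sqrt{6d}$, we have
$$F(d)-F(d')<\frac{3m}{2}\Big(\sqrt d-\frac{80}{3}\Big)<4d-40m<g-g' .$$
Hence $g'\le F(d')$.

\quad (b) Assume $g<4d-8s-1$. Then $\chi_m(d,g)\ge0$ gives $(m-4)d<(m+2)^3/6$. As $m\ge81$, we get
$$4d<\tfrac23\cdot\tfrac{83}{77}\cdot\big(\tfrac{83}{82}\big)^2(m+1)^2<\tfrac34(s+2)^2 .$$
So $M>(s+2)^2/4$, and $2b-s>s/4$ for all $b\in J$. Hence, if $a\ge1$ and $b\in J$,
$$\delta(a+4,b)-\delta(a,b-1)=4(2b-s)-(s-2a)>0 .$$
It follows that $a_{b+1}\le a_b+4$ for $b_0\le b<s-1$. Since $\delta(1,b_0-1)\ge0$, it also follows that $a_{b_0}\le5$, and so $2\gamma_{b_0}-1<8m<g$.

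Take the largest $b\in J$ with $2\gamma_b-1\le g$. Then $g'\ge0$, $b<s-1$ and $b>5s/8>a_b$. Since $\gamma(a,b+1)$ is non-decreasing in $a$, we have
$$\gamma_{b+1}-\gamma_b\le\gamma(a_b+4,b+1)-\gamma(a_b,b)=(s-1-a_b)+4(s-2-b)<3s .$$
By the maximality of $b$ we get $g'<2(\gamma_{b+1}-\gamma_b)<6m\le G(d')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We use induction on $d$. If $g\le G(d)$, apply Lemmas~\ref{nonspecial} and~\ref{low}. Assume $G(d)<g\le F(d)$ and write $\chi_t:=\chi_t(d,g)$.

\quad (a) By \eqref{one} and Lemma~\ref{size} we have $\chi_m-\chi_{m-1}>m^2/4>4m$. If $\chi_m\ge2m$, set $s:=m-1$. Otherwise $\chi_{m-1}<-2m$, and we set $s:=m$. Take $a,b,\delta,\gamma,d',g'$ from Lemma~\ref{choice}, and set
$$r:=2d'-\gamma>0,\qquad \tau_t:=(t+1-a)(t+1-b)-r,\qquad \chi'_t:=\chi_t(d',g') .$$
By \eqref{two} we have $\chi_t=(\chi'_{t-2}-\delta)+\tau_t$. By \eqref{trace} we have $\tau_s=0$, and moreover $0<\tau_m-\tau_{m-1}=2m+1-a-b<2m$. So our choice of $s$ gives $\chi_{m-1}\le\tau_{m-1}\le0\le\tau_m\le\chi_m$. Equivalently,
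\begin{equation}\label{between}
\chi_{m-1}\le\chi'_{m-3}-\delta\le0\le\chi'_{m-2}-\delta\le\chi_m .
\end{equation}

\quad (b) By \eqref{between}, \eqref{one} and Lemma~\ref{size} we have $\chi'_{m-2}\ge0$ and
$$\chi'_{m-4}\le\delta-\tbinom{m-1}{2}+d'<m-\tbinom{m-1}{2}+m^2/4<0 .$$
So $(d',g')$ satisfies \eqref{crit} with $m-3$ or $m-2$ in place of $m$. By induction and Remark~\ref{cm} there is a smooth connected curve $X$ of degree $d'$ and genus $g'$ such that
$$h^1(N_X(-2))=h^0(\Ii_X(m-4))=h^1(\Oo_X(m-4))=0$$
and $\Ii_X(t)$ is natural for $t=m-3,m-2$. We may assume $X$ transversal to $Q$.

For these two values of $t$ we have $h^0(\Ii_X(t-2))=0$, so no non-zero section of $\Ii_X(t)$ vanishes on $Q$. Hence, for a general set $\Delta\subset Q$ of $\delta$ points, the evaluation map $H^0(\Ii_X(t))\to H^0(\Oo_\Delta(t))$ is injective or surjective. Thus $\Ii_{X\cup\Delta}(m-3)$ and $\Ii_{X\cup\Delta}(m-2)$ are natural.

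\quad (c) The properties found in (b) are open conditions on $(X,\Delta)$. So, by Remark~\ref{perrin}, for every $(\Delta,P,R)$ in a dense open subset of $Q^\delta\times Q^\gamma\times Q^r$ they hold for some $X$ with $X\cap Q=P\cup R$. Choose a general $\Delta$, a general $P$, a curve $\Gamma$ as in Lemma~\ref{nodal}, a general $R$, and then such an $X$. Let $Z$ be as in \eqref{Z}.

By Lemma~\ref{smooth}, $Z$ is a flat limit of smooth connected curves $Y$ of degree $d$ and genus $g$ with $h^1(N_Y(-2))=0$. By \eqref{between} and Lemma~\ref{horace}, both $\Ii_Z(m-1)$ and $\Ii_Z(m)$ are natural. Therefore $h^0(\Ii_Z(m-1))=h^1(\Ii_Z(m))=0$. Since $h^1(\Oo_X(m-4))=0$ and $a\le m-1$, the sequence \eqref{res} also gives $h^2(\Ii_Z(m-2))=0$. By semicontinuity a general $Y$ satisfies the same three vanishings, and the last of them means $h^1(\Oo_Y(m-2))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bingo}]
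We have $p(n)\le\max\{1,n^3/3\}$ for every integer $n$, and \eqref{crit} gives $m^2<6d$. Hence
$$17052\le g\le\varphi(m)\le\frac23\Big(\frac{m^2}{20}\Big)^{3/2}<\frac23\Big(\frac{3d}{10}\Big)^{3/2}<\frac{d^{3/2}}{9}.$$
Since $9\cdot17052>48^3$, we get $\sqrt d>48$. Now
\begin{equation}\label{ninth}
F(d)-\tfrac19d^{3/2}=\tfrac59\,d\,(\sqrt d-48),
\end{equation}
so $(d,g)$ is admissible. The curve $X$ given by Theorem~\ref{strong} has $h^1(N_X(-1))=0$, because $h^1(N_X(-2))=0$. All the required properties are open, so they hold for a general element of the component of the Hilbert scheme containing $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $g\le G(d)$, apply Lemmas~\ref{nonspecial} and~\ref{low}. Otherwise, by \eqref{t0}, the least integer $m>t_0$ with $\chi_m(d,g)\ge0$ satisfies \eqref{crit}, and we apply Theorem~\ref{strong}. By Remark~\ref{cm} and semicontinuity, the curve obtained has maximal rank, and so has a general element of its component.

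For Conjecture~\ref{main} take $K:=48^{-3}$. If $1\le g\le Kd^{3/2}$, then $\sqrt d\ge48$, and $(d,g)$ is admissible by \eqref{ninth}. The pairs $(d,0)$ with $d\ge3$ are admissible, and lines and smooth conics have maximal rank.
\end{proof}

\end{document}
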